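\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rmu}{{}^r\!\mu}
\newcommand{\htensor}{\mathbin{\widehat{\otimes}}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\NC}{\underline{\mathrm{CC}}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\orb}[1]{\langle #1\rangle}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Deformations of Gentle $A_\infty$-Algebras via Negative Angles}
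\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bocklandt and van de Kreeke that every curved deformation of a gentle $A_\infty$-algebra is gauge equivalent to one that counts orbigons. The proof includes the $A_\infty$-relations and the Hochschild cohomology, and it allows loops and two-cycles. We also show that the Hochschild dgla is formal in positive genus and that, contrary to the original statement, it is not formal on the sphere.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A collection of arcs that cuts a closed marked surface into polygons determines a gentle $A_\infty$-algebra, which is a combinatorial model for the wrapped Fukaya category of the punctured surface \cite{Bo,HKK}. Bocklandt and van de Kreeke \cite{BK} deform this algebra by counting orbigons: discs that may cover the punctures, possibly with branching. For arc collections without loops or two-cycles, their main theorem says that these counts define curved $A_\infty$-structures and that they exhaust the deformations up to gauge equivalence. They also compute the Hochschild cohomology and state that the Hochschild dgla is formal.

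Here we give a shorter proof, in which loops and two-cycles are allowed. The $A_\infty$-relations are Theorem~\ref{relations}, the cohomology is Theorem~\ref{cohomology} and the classification is Theorem~\ref{classification}. The formality statement needs a correction. We prove it in positive genus (Theorem~\ref{formal}) and show that it is false on the sphere (Theorem~\ref{sphere}).

The main idea is to allow angles of negative length. All angles together span an associative algebra $\Lambda$ that contains the gentle algebra. Inverting one corner of each orbigon gives a cochain $Y$ with values in $\Lambda$, and cutting an orbigon along one edge shows that $\id+Y$ satisfies the equation of an $A_\infty$-morphism. The $A_\infty$-relations then follow from the associativity of $\Lambda$. This replaces the analysis of fourteen configurations of double products in \cite{BK}.

For the cohomology we exhibit a small quotient of the Hochschild complex with acyclic kernel. It gives all classes at once, so no cocycle has to be constructed or gauged by hand. Formality follows by truncating a graded subalgebra, without homotopy transfer, and the classification by an induction on the order of the deformation.

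Several ingredients come from earlier work. The two outcomes of cutting an orbigon appear in \cite[Lemma 2.17]{BK}, and the resulting recursion is a form of Tutte's equation for planar maps \cite{Tutte}. Related polygon counts are shown to satisfy the $A_\infty$-relations by pairwise cancellation in \cite{HKK,Haiden,CHQ}, and by comparison with a geometric Fukaya category in \cite{Mamaev}. The algebra $\Lambda$ is suggested by the Rabinowitz Fukaya category \cite{GGV}, although we use nothing from that theory. Our reduction starts from Bardzell's complex \cite{Bardzell}, as do the computations for associative gentle algebras in \cite{CSSS,Opper}. Van de Kreeke extended the cohomology computation to loops and two-cycles by constructing explicit cocycles \cite{vdK1}, and approached it from the underlying associative algebra by a spectral sequence \cite{vdK2}. The idea of proving formality with gradings is from \cite{BK}.

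The only outside result needed in Sections 2 and 3 is the normalization of Hochschild cochains of an associative algebra. Section 4 contains the counterexample and is not used elsewhere.

\section{Curved gentle algebras}

\subsection{Arc collections and angles}

\begin{definition}
Let $S$ be a closed connected oriented surface of genus $g$ with a finite set $M$ of marked points. An \textbf{arc collection} $\cA$ is a set of oriented arcs that are the edges of a cell decomposition of $S$ with vertex set $M$. We assume throughout that every face $f$ has $N_f\ge3$ sides. This is the standing condition [NMD] of \cite{BK}. We do not assume their condition [NL2], which excludes loops and two-cycles.
\end{definition}

Every arc consists of two opposite half-arcs $h,\bar h$. Write $\sigma h$ for the half-arc that comes after $h$, anticlockwise around its marked point.

\begin{definition}
An \textbf{angle} is a pair $x=(h,n)$ of a half-arc and an integer, its length. It starts at $h$ and ends at $\sigma^nh$. The angles form a basis of an associative $\C$-algebra $\Lambda$, whose nonzero products are
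\[
(\sigma^nh,n')\,(h,n)=(h,n+n').
\]
We put $x^{-1}=(\sigma^nh,-n)$ and split $\Lambda=\Lambda_-\oplus\Lambda_0\oplus\Lambda_+$ by the sign of the length. The parity $|x|\in\Z_2$ is $0$ if the start and the end of $x$ are both incoming or both outgoing, and $1$ otherwise. The shifted parity is $\|x\|=|x|+1$.

An arc $a$ with halves $h,\bar h$ gives an idempotent $1_a=(h,0)+(\bar h,0)$. These span a subalgebra $\Bbbk$, and the \textbf{gentle algebra} is
\[
A=\Bbbk\oplus\Lambda_+\subset\Lambda .
\]
\end{definition}

The angles of length one are the \textbf{arrows} of a quiver $Q$ with vertex set $\cA$. If an arrow $\beta$ leaves the arc at which $\alpha$ arrives, there are two possibilities. Either $\beta$ starts where $\alpha$ ends, and $\beta\alpha\ne0$. Or $\beta$ starts at the opposite half-arc, in which case $\beta$ follows $\alpha$ in a face and $\beta\alpha=0$.

For $m\in M$ and $j\ne0$, let $\ell_m^j$ be the sum of the angles that make exactly $j$ turns around $m$. These elements are even and central in $\Lambda$. Let $Z\subset A$ be the span of $1$ and the $\ell_m^j$ with $j\geq1$.

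\subsection{Orbigons}

Let $R$ be a complete local Noetherian commutative $\C$-algebra with maximal ideal $R^+$ and residue field $\C$. Fix an element
\[
r=r_0+\sum_{m\in M,\ j\ge1}r_{m,j}\,\ell_m^j\ \in\ Z\htensor R^+,
\]
where $\htensor$ is the $R^+$-adically completed tensor product.

\begin{definition}
An \textbf{orbigon} is a closed disc glued from finitely many copies of faces, where two sides may be glued if they lie over the two sides of one arc. It maps to $S$ with branching only at vertices. Its \textbf{weight} is a product over the interior vertices, in which a vertex of local degree $j$ over $m$ contributes $r_{m,j}$.

The interior angles at the boundary vertices are positive angles $x_1,\dots,x_n$, the \textbf{corners}. We order them cyclically so that $x_{i+1}$ starts opposite to the half-arc where $x_i$ ends. Let
\[
\orb{x_n,\dots,x_1}\in R
\]
be the sum of the weights of the isomorphism classes of orbigons with a distinguished corner whose corners, read from that one, are $x_1,\dots,x_n$. This symbol is cyclically invariant. We extend it multilinearly, with value zero if an argument lies in $\Bbbk$.
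\end{definition}

\begin{remark}
In \cite{BK} these discs are encoded by stitching faces along a tree and then folding sides together. Every orbigon arises that way: cut along edges from the boundary to interior vertices until no interior vertex is left.
\end{remark}

An orbigon with corners $x_1,\dots,x_n$ and $I$ interior vertices satisfies
\begin{align}
\|x_1\|+\dots+\|x_n\|&=0,\label{parity}\\
\textstyle\sum_f(N_f-2)&=n-2+2I,\label{euler}
\end{align}
where $f$ runs over its faces. The first formula holds because the direction of the boundary arcs reverses an even number of times. The second is Euler's formula. It shows that, modulo any power of $R^+$, only finitely many orbigons with $n$ corners have nonzero weight, so all our sums converge. It also shows that $n\ge3$ if $I=0$.

In sums over factorizations $x=uv$, both $u$ and $v$ are positive angles.

\begin{lemma}\label{cut}
For positive angles $y_1,\dots,y_n$ with $n\ge2$,
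\begin{multline*}
\orb{y_1y_n,y_{n-1},\dots,y_2}=\orb{y_n,\dots,y_1,r}\\
+\sum_{i=1}^n\ \sum_{y_i=uv}\orb{y_n,\dots,y_{i+1},u}\,\orb{v,y_{i-1},\dots,y_1}.
\end{multline*}
For $n=1$ the right hand side vanishes unless $y_1$ makes a whole number $j$ of turns around a marked point $m$, and then its value $s_{m,j}$ depends only on $m$ and $j$.
\end{lemma}

\begin{proof}
All terms vanish unless $y_1$ starts where $y_n$ ends. In that case, take an orbigon counted on the left. The factorization of the corner $y_1y_n$ singles out an interior edge leaving that corner. Cut along this edge.

If the edge ends at an interior vertex, of degree $j$ over $m$, we get one orbigon. Its corners are $y_n,\dots,y_1$ and a $j$-fold turn around $m$. Its weight has lost the factor $r_{m,j}$, which the argument $r$ restores.

Otherwise the edge ends on the boundary, where it divides some $y_i$ as $uv$. (It is a loop if $i=1$ or $i=n$.) The disc then falls into two orbigons, with the corners shown in the double sum. In both cases gluing is inverse to cutting, which proves the formula.

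For $n=1$ the same gluings produce a sphere. So the right hand side counts spheres glued from faces, with a distinguished half-edge such that the full turn starting there lies over $y_1$. The vertex of this half-edge carries no weight. Passing to the next half-edge at that vertex is a weight preserving bijection, so the count is the same for all $j$-fold turns around $m$.
\end{proof}

\subsection{\texorpdfstring{The $A_\infty$-relations}{The A-infinity relations}}

A \textbf{cochain} $\nu$ is a sequence of $\Bbbk$-bimodule maps $\nu^k:A[1]^{\otimes_\Bbbk k}\to A[1]$, one for each arity $k\ge0$. Its parity $\|\nu\|$ is taken with respect to the shifted parities. We view $\nu^0$ as an element of $\bigoplus_a1_aA1_a$. A cochain is \textbf{normalized} if it vanishes whenever an input lies in $\Bbbk$. In this subsection cochains have coefficients in $R$, and we also use cochains with values in $\Lambda$.

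For inputs $x_k,\dots,x_1$ write $\theta_p=\|x_1\|+\dots+\|x_p\|$. Put $x*y=(-1)^{|y|}xy$ and
\begin{align*}
(\kappa\circ\nu)(x_k,\dots,x_1)&=\sum_{0\le p\le i\le k}(-1)^{\|\nu\|\theta_p}\kappa(x_k,\dots,\nu(x_i,\dots,x_{p+1}),x_p,\dots,x_1),\\
(\kappa*\nu)(x_k,\dots,x_1)&=\sum_{0\le p\le k}(-1)^{\|\kappa\|\theta_p}\kappa(x_k,\dots,x_{p+1})*\nu(x_p,\dots,x_1).
\end{align*}
A \textbf{curved $A_\infty$-structure} is an odd $A$-valued cochain $\nu$ with $\nu\circ\nu=0$. The identity $\id$ is an even cochain of arity one, and $\id*\id$ is the signed product of $A$.

\begin{definition}[{\cite[Definition 2.20]{BK}}]
Let $\rmu=\id*\id+\eta$, where $\eta$ is the normalized cochain with $\eta^0=r$ whose value on $k\ge1$ positive angles is
\begin{multline}\label{eta}
\eta(x_k,\dots,x_1)=\orb{x_k,\dots,x_1}\,1_a+\sum_{x_k=uv}\orb{v,x_{k-1},\dots,x_1}\,u\\
+\sum_{x_1=uv}(-1)^{|v|}\orb{x_k,\dots,x_2,u}\,v .
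\end{multline}
Here $a$ is the arc on which $x_1$ starts. The cochain $\rmu$ is odd by \eqref{parity}. For $r=0$ we denote it by $\mu$, and $(A,\mu)$ is the \textbf{gentle $A_\infty$-algebra}.
\end{definition}

Now we invert a corner. Write $x^\vee=(-1)^{|x|}x^{-1}$ and define a normalized cochain with values in $\Lambda_-$ by
\[
Y(x_k,\dots,x_1)=\sum_{x_0}\orb{x_k,\dots,x_1,x_0}\,x_0^\vee\qquad(k\ge0),
\]
where $x_0$ runs over the positive angles. It is even by \eqref{parity}.

\begin{proposition}\label{morphism}
The cochain $F=\id+Y$ satisfies
\[
F\circ\rmu=c+F*F,
\]
where $c$ is the cochain of arity zero given by the central element $r+\sum s_{m,j}\ell_m^{-j}$.
\end{proposition}

\begin{proof}
We have
\begin{equation}\label{difference}
F\circ\rmu-F*F=\eta+\bigl(Y\circ(\id*\id)-\id*Y-Y*\id\bigr)+Y\circ\eta-Y*Y.
\end{equation}
Up to sign, the expression in parentheses is the ordinary Hochschild coboundary of the normalized cochain $Y$. So \eqref{difference} is normalized, and it suffices to evaluate it on positive angles $x_k,\dots,x_1$. We use the rules
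\begin{gather*}
(uv)*v^\vee=u,\qquad u^\vee*(uv)=(-1)^{|v|}v,\\
(uv)^\vee*u=v^\vee,\qquad v*(uv)^\vee=(-1)^{|u|}u^\vee,\qquad v^\vee*u^\vee=(-1)^{|u|}(uv)^\vee,
\end{gather*}
valid whenever $uv\ne0$.

By the first two rules, the terms of positive length in $\id*Y+Y*\id$ are the two sums in \eqref{eta}. The terms of length zero add up to
\[
\orb{x_k,\dots,x_1}(x_kx_k^{-1}+x_1^{-1}x_1)=\orb{x_k,\dots,x_1}\,1_a .
\]
Hence the part of \eqref{difference} in $\Lambda_0\oplus\Lambda_+$ is just $r$.

For the part in $\Lambda_-$, fix a positive angle $x_0$. Let indices decrease cyclically modulo $k+1$, and put
\[
B_{p,i}=\sum_{x_i=uv}\orb{x_p,\dots,x_{i+1},u}\,\orb{v,x_{i-1},\dots,x_{p+1}}.
\]
The coefficient of $x_0^\vee$ is the sum of the following terms, each multiplied by $(-1)^{\theta_p}$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
\text{source}&\text{term}&\text{range}\\\hline
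Y\circ(\id*\id)&-\orb{x_k,\dots,x_{p+1}x_p,\dots,x_0}&0<p<k\\
-Y*\id&-\orb{x_k,\dots,x_2,x_1x_0}&p=0<k\\
-\id*Y&-\orb{x_{k-1},\dots,x_1,x_0x_k}&p=k>0\\
Y\circ\eta^0&\orb{x_k,\dots,x_{p+1},r,x_p,\dots,x_0}&0\le p\le k\\
Y\circ\eta,\text{ first sum in \eqref{eta}}&B_{p,i}&0\le p<i\le k\\
Y\circ\eta,\text{ second sum in \eqref{eta}}&B_{p,i}&1\le i\le p\le k\\
-Y*Y&B_{p,0}&0\le p\le k
\end{array}
\]
The sign in the first row comes from $\theta_{p-1}+|x_p|=\theta_p+1$. In the third, sixth and seventh rows, \eqref{parity} gives $|x_0|=\theta_k$, $\theta_{i-1}+|v|=\theta_p$ and $|u|+1=\theta_p$ respectively. The other signs are immediate.

If $k\ge1$, the terms with a fixed $p$ add up to zero, by Lemma~\ref{cut} for the sequence $(x_p,\dots,x_0,x_k,\dots,x_{p+1})$. If $k=0$, only the fourth and seventh rows occur, and by the same lemma they give $\sum s_{m,j}\ell_m^{-j}$.
\end{proof}

\begin{theorem}\label{relations}
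For every $r\in Z\htensor R^+$, the cochain $\rmu$ is a curved $A_\infty$-structure on $A\htensor R$ that reduces to $\mu$ modulo $R^+$.
\end{theorem}

\begin{proof}
Write $\nu=\rmu$. As $\nu$ is odd, the terms of $(F\circ\nu)\circ\nu$ with two disjoint insertions cancel in pairs. Applying Proposition~\ref{morphism} twice, we find
\begin{align*}
F\circ(\nu\circ\nu)=(F\circ\nu)\circ\nu&=(F\circ\nu)*F+F*(F\circ\nu)\\
&=(c*F+F*c)+\bigl((F*F)*F+F*(F*F)\bigr).
\end{align*}
The first summand vanishes because $c$ is central, and the second because $\Lambda$ is associative. The left hand side is $\nu\circ\nu+Y\circ(\nu\circ\nu)$. These two terms take values in $A$ and in $\Lambda_-$ respectively, so $\nu\circ\nu=0$. Finally, the curvature and the weights of orbigons with interior vertices lie in $R^+$.
\end{proof}

\section{Hochschild cohomology and deformations}

\subsection{Definitions}

The $A$-valued cochains over $\C$ form the \textbf{Hochschild complex} $\CC$. It is a $\Z_2$-graded dgla with
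\[
[\kappa,\nu]=\kappa\circ\nu-(-1)^{\|\kappa\|\|\nu\|}\nu\circ\kappa,\qquad d=[\mu,-],
\]
and we write $\HH$ for its cohomology. By \eqref{euler} we have $\mu^0=\mu^1=0$ and $\mu^2=\id*\id$. So $d=d_0+d_+$, where $d_0=[\mu^2,-]$ raises the arity by one and $d_+$ raises it by at least two.

\begin{lemma}\label{leading}
Let $V=\prod_{n\ge0}V_n$ have a differential with $d(V_{\ge n})\subset V_{\ge n+e}$ for a fixed $e\ge0$. If the leading parts $V_n\to V_{n+e}$ form an acyclic complex, then $V$ is acyclic.
\end{lemma}

\begin{proof}
If the lowest term of a cocycle lies in $V_n$, it is closed for the leading differential, so we can remove it by subtracting $dw$ with $w\in V_{n-e}$. Repeat this. The sum of the elements $w$ converges to a primitive.
\end{proof}

The normalized cochains form a sub-dgla $\NC$. Its inclusion is a quasi-isomorphism for $d_0$, by the classical comparison of the bar resolution with the normalized one \cite[\S1.1, \S1.5]{Loday}. By Lemma~\ref{leading} for $\CC/\NC$, it is also one for $d$. Until Section~\ref{sec:classification} we work in $\NC$.

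\subsection{Reduction to a small complex}

A \textbf{face sequence} is a sequence of arrows, each of which follows the previous one in a face. We write it as a word from right to left, and we write $1_a$ for the empty sequence at the arc $a$. Let $K$ be the quotient of $\NC$ obtained by restricting cochains to face sequences. The next lemma corresponds to \cite[Lemma 3.10]{BK}.

\begin{lemma}\label{restrict}
The kernel of $\NC\to K$ is an acyclic subcomplex.
\end{lemma}

\begin{proof}
Subwords of a face sequence are face sequences, and $\mu$ maps them into $\Bbbk$. So the kernel is a subcomplex.

Decompose it by the total length of the inputs. In $(d\nu)(x_k,\dots,x_1)$, only the terms $\pm\nu(\dots,x_{i+1}x_i,\dots)$ evaluate $\nu$ at the same total length, and all others evaluate it at a smaller one. So the leading differential preserves the output and the path in $Q$ that the inputs trace out. Fix this path. It is not a face sequence, so it contains two consecutive arrows with nonzero product. Fix one such place. The input sequences come in pairs, with and without a comma at that place, and this exhibits the leading complex as the cone of an isomorphism. Now apply Lemma~\ref{leading}.
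\end{proof}

In each arity, $K$ has a basis of pairs $(b,x)$. The input $b$ is a face sequence, and the output $x$ is a positive angle or an idempotent $1_a$ running between the same arcs. We have
\begin{equation}\label{d0}
d_0(b,x)=\sum_\alpha\pm(\alpha b,\alpha x)+\sum_\beta\pm(b\beta,x\beta),
\end{equation}
summed over the arrows for which the new input is a face sequence and the new output is nonzero.

\begin{definition}
Let $w_\alpha$ be the face sequence that starts with the arrow $\alpha$ and goes once around its face. The following pairs are called \textbf{special}.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l}
\text{degree}&\text{pairs}\\\hline
-1&(1_a,x),\text{ where $x$ is $1_a$ or a whole number of turns}\\
0&(\alpha,\alpha)\text{ and }(\alpha,\ell_m^j\alpha),\text{ where $\alpha$ is an arrow at $m$ and $j\ge1$}\\
2j-1&(w_\alpha^j,1_a),\text{ where }j\ge1\\
2j&(\alpha w_\alpha^j,\alpha),\text{ where }j\ge1
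\end{array}
\]
Let $P^n$ be the span of those of degree $n$. Its parity is that of $n$. We have $K=P\oplus K'$, where $P=\prod_nP^n$ and $K'$ consists of the elements without special terms.
\end{definition}

\begin{lemma}\label{squares}
The differential $d_0$ preserves $P$ and $K'$, and $(K',d_0)$ is acyclic.
\end{lemma}

\begin{proof}
The input and output of a pair never share two consecutive arrows. So $d_0$ kills the special pairs of even degree. By \eqref{d0} it maps $P^{2j-1}$ into $P^{2j}$ for $j\ge0$.

Call $(b,x)$ reduced if $b$ and $x$ have no common first arrow and no common last arrow. If $(b,x)$ is reduced and not special, each sum in \eqref{d0} has exactly one term, and we get a square of nonspecial pairs
\[
(b,x)\ \longrightarrow\ (\alpha b,\alpha x),\ (b\beta,x\beta)\ \longrightarrow\ (\alpha b\beta,\alpha x\beta).
\]
Indeed, if $b$ and $x$ are both nontrivial, they end on opposite halves of an arc, so the same arrow continues both. The same holds at the start. If one of them is trivial, the other determines $\alpha$ and $\beta$. The last pair then exists because that other one does not make a whole number of turns around its face or marked point.

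Conversely, cancelling a common first arrow and a common last arrow, where present, places any nonspecial pair in a unique square. The two cancellations could overlap only if $b$ or $x$ were a single arrow shared at both ends, and such pairs are special. Each square is a complex $\C\to\C^2\to\C$ with nonzero maps, so it is acyclic.
\end{proof}

We identify $P^{-1}$ with the even part of $\bigoplus_a1_aA1_a$. We identify $P^0$ with the space of $\Bbbk$-linear derivations of $A$ of the form $\alpha\mapsto\lambda_\alpha(\ell_m)\alpha$, with one polynomial $\lambda_\alpha$ for each arrow. For $n\ge1$ we view $P^n$ as the space of functions $\lambda$ on the arrows.

\begin{proposition}\label{small}
Taking special terms is a quasi-isomorphism $\rho$ from $\NC$ to the complex
\[
P^{-1}\xrightarrow{\ \partial\ }P^0\xrightarrow{\ \Sigma\ }P^1\xrightarrow{\ \Delta\ }P^2\xrightarrow{\ \Sigma\ }P^3\xrightarrow{\ \Delta\ }\cdots
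\]
with
\[
(\partial z)(\alpha)=\alpha z-z\alpha,\qquad(\Delta\lambda)_\alpha=\lambda_\alpha-\lambda_{\alpha'},\qquad(\Sigma\lambda)_\alpha=\sum_{\beta\in f}\lambda_\beta.
\]
Here $f$ is the face of $\alpha$ and $\alpha'$ follows $\alpha$ in $f$. On $P^0$, the map $\Sigma$ is applied to the constant terms of the polynomials.
\end{proposition}

\begin{proof}
We compute the special terms of $d_+\nu$. They have arity at least two, so their input is $b=w_\alpha^j$ or $b=\alpha w_\alpha^j$ with $j\ge1$. We have
\[
(d_+\nu)(b)=\sum_{b=b_3b_2b_1}\pm\mu^{\ge3}(b_3,\nu(b_2),b_1).
\]
An orbigon that contributes here has no interior vertex, and at most one of its corners is not an arrow. An interior edge would therefore be a loop. It would cut off an orbigon with one corner, contrary to \eqref{euler}. So the orbigon is the single face $f$.

Let $b=\alpha w_\alpha^j$. To obtain the output $\alpha$ from the first sum in \eqref{eta}, $b_3$ must be empty and $\nu(b_2)$ must contain $\alpha\beta$, where $\beta b_1=w_\alpha$. But then $\alpha$ follows $\beta$ in $f$, so $\alpha\beta=0$. The second sum is symmetric. Hence $(\alpha w_\alpha^j,\alpha)$ does not occur in $d_+\nu$.

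Let $b=w_\alpha^j$. The output $1_a$ arises exactly from the arrows $\beta$ in $\nu(b_2)$ with $b_3\beta b_1=w_\alpha$. Then $b_2=\beta w_\beta^{j-1}$, and each arrow $\beta$ of $f$ occurs once. The pairs $(b_2,\beta)$ are special and even, so there are no signs and we obtain $\Sigma$.

Thus the special terms of $d\nu$ depend only on those of $\nu$, and $K'$ is a subcomplex. It is acyclic by Lemmas~\ref{leading} and~\ref{squares}, so with Lemma~\ref{restrict} we see that $\rho:\NC\to K/K'$ is a quasi-isomorphism. The maps $\partial$ and $\Delta$ come from the formula
\[
(d_0\nu)(\alpha w_\alpha^j)=\alpha\,\nu(w_\alpha^j)-\nu(w_{\alpha'}^j)\,\alpha\qquad(\nu\in P^{2j-1},\ j\ge0).\qedhere
\]
\end{proof}

\subsection{Generators and brackets}

Let $\fD$ be the kernel of $\Sigma:P^0\to P^1$. Among the derivations in $\fD$ with constant $\lambda_\alpha$, choose a complement $U$ to $\partial\Bbbk$. For each $m\in M$ choose an arrow at $m$, and let $E_m$ be the derivation that fixes this arrow and kills the others. Put
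\[
\fg=U\oplus\bigoplus_{m\in M,\ j\ge1}\C\,\ell_m^jE_m\ \subset\ \fD .
\]
This is a Lie algebra that acts on $Z$. Indeed, $U$ is abelian, each of its elements rescales $\ell_m^j$ and $\ell_m^jE_m$ by $j$ times the sum of its $\lambda_\alpha$ around $m$, and
\begin{equation}\label{witt}
\ell_m^iE_m(\ell_n^j)=\delta_{mn}\,j\,\ell_m^{i+j},\qquad[\ell_m^iE_m,\ell_n^jE_n]=\delta_{mn}(j-i)\,\ell_m^{i+j}E_m .
\end{equation}

\begin{theorem}\label{cohomology}
Every even normalized cocycle $\nu$ has $\nu^0=0$ and $\nu^1\in\fD$. The maps $\nu\mapsto\nu^0$ and $\nu\mapsto\nu^1$ induce isomorphisms
\[
\HH^{\odd}\cong Z,\qquad\HH^{\even}\cong\fD/\partial P^{-1}\cong\fg ,
\]
and $U\cong H^1(S\setminus M;\C)$. As a graded Lie algebra, $\HH$ is $\fg\ltimes Z$, with $Z$ odd and abelian.
\end{theorem}

\begin{proof}
In arity zero, the special pairs are exactly the odd ones. If $\nu$ is an even cocycle, then $\nu^0\in K'$ and $d_0\nu^0=(d\nu)^1=0$, so $\nu^0=0$ by Lemma~\ref{squares}. Next, $d_0\nu^1=(d\nu)^2=0$, so $\nu^1$ is a derivation. Its part in $K'$ is $d_0$ of an odd element of $K'$ of arity zero, and so it vanishes. Hence $\nu^1$ is the component of $\rho(\nu)$ in $P^0$, and it lies in $\fD$.

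On each face, the kernel of $\Delta$ and the image of $\Sigma$ are the constant functions. The kernel of $\Sigma$ and the image of $\Delta$ are the functions with sum zero. So $P$ is exact in positive degrees, and $\HH$ is the cohomology of $\partial:P^{-1}\to\fD$.

This complex splits by the number of turns. The part with no turns computes $H^0$ and $H^1$ of the graph $Q$ with one $2$-cell attached for each face. That space is a deformation retract of $S\setminus M$, and we get $\C1$ and $U$. The part with $j\ge1$ turns around $m$ is the cochain complex of the circle formed by the half-arcs and arrows at $m$. It contributes $\ell_m^j$ and $\ell_m^jE_m$.

For an even cocycle $\nu$ we have $[\nu,\kappa]^0=\nu^1(\kappa^0)$, and $[\nu,\kappa]^1=[\nu^1,\kappa^1]$ if $\kappa$ is an even cocycle too. For $z,z'\in Z$ take $r=qz+q'z'$ over $\C[q,q']/(q^2,q'^2)$. By Theorem~\ref{relations}, the coefficients of $q$ and $q'$ in $\rmu$ are cocycles representing $z$ and $z'$, and the coefficient of $qq'$ in $\rmu\circ\rmu=0$ shows that their bracket is exact.
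\end{proof}

\begin{remark}
The cup product can be read from the same components. For cocycles of equal parity $(\kappa\smile\nu)^0=\kappa^0\nu^0$, and for $\kappa$ odd and $\nu$ even $(\kappa\smile\nu)^1=\kappa^0\nu^1$. So it is given by the product of $Z$ and the $Z$-module structure of $\fD/\partial P^{-1}$, and it vanishes on two even classes.
\end{remark}

\subsection{Formality in positive genus}\label{sec:loops}

A dgla is \textbf{formal} if it is $L_\infty$-quasi-isomorphic to its cohomology Lie algebra. A chain of quasi-isomorphisms of dglas is enough for this.

Draw $Q$ on $S$ with its vertices at the midpoints of the arcs. It cuts $S$ into cells, one inside each face and one around each marked point. We orient each cell by the cycle of arrows that bounds it. To the coefficient of a basis element $x$ in $\nu(x_k,\dots,x_1)$ we attach the \textbf{loop} $\gamma=x^{-1}x_k\cdots x_1$ in the graph $Q$. When two coefficients are multiplied in $\kappa\circ\nu$, the resulting loop is the product of one loop with a conjugate of the other.

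\begin{theorem}\label{formal}
If $g\ge1$, then the Hochschild dgla is formal.
\end{theorem}

\begin{proof}
Give the cell in a face $f$ area $N_f-2$, and the cells around marked points area $0$. A loop $\gamma$ that is contractible in $S$ lifts to the universal cover. This is a plane, so the lift bounds a unique finite integer combination of cells. Let $\omega(\gamma)$ be its area. The function $\omega$ is additive and invariant under conjugation.

Give a coefficient of arity $k$ with contractible loop the degree $k-1-\omega(\gamma)$. By \eqref{parity} this lifts its parity. The coefficients of $\mu$ have contractible loops, and by \eqref{euler} they have degree $1$. The pairs in $P^n$ have degree $n$.

Let $L^n\subset\NC$ consist of the cochains whose nonzero coefficients all have a contractible loop and degree $n$. Then $L=\bigoplus_nL^n$ is a $\Z$-graded sub-dgla. The projections $\pi_n:\NC\to L^n$ that discard all other coefficients satisfy $d\pi_n=\pi_{n+1}d$, and under $\rho$ they become the projections onto $P^n$. So Proposition~\ref{small} gives $H^n(L)\cong H^n(P)$, which vanishes unless $n=-1$ or $n=0$.

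Let $T\subset L$ be the sub-dgla spanned by the elements of negative degree and the cocycles of degree zero. We get quasi-isomorphisms
\[
\CC\ \hookleftarrow\ T\ \xrightarrow{\ \rho\ }\ \bigl(P^{-1}\xrightarrow{\partial}\fD\bigr)\ \hookleftarrow\ \fg\ltimes Z .
\]
The bracket of the third term is given by the commutator of derivations and their action on $P^{-1}$. The map $\rho$ preserves brackets, by the formulas for $[\nu,\kappa]^0$ and $[\nu,\kappa]^1$ in the previous proof.
\end{proof}

\subsection{Classifying the deformations}\label{sec:classification}

A \textbf{curved deformation} over $R$ is a curved $A_\infty$-structure $\mu'\in\mu+\CC^{\odd}\htensor R^+$. Two deformations are \textbf{gauge equivalent} if they are related by $\exp[\epsilon,-]$ for some $\epsilon\in\CC^{\even}\htensor R^+$. The next theorem holds in every genus.

\begin{theorem}\label{classification}
Every curved deformation of $(A,\mu)$ over $R$ is gauge equivalent to $\rmu$ for some $r\in Z\htensor R^+$.
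\end{theorem}

\begin{proof}
Suppose that $\mu'\equiv\rmu$ modulo $(R^+)^n$. For $n=1$ this holds with $r=0$. Both sides are curved $A_\infty$-structures, so modulo $(R^+)^{n+1}$ the difference $\delta=\mu'-\rmu$ is an odd cocycle with coefficients in the finite-dimensional space $(R^+)^n/(R^+)^{n+1}$.

Coboundaries vanish in arity zero, so Theorem~\ref{cohomology} shows that $\delta^0$ lifts to $Z\otimes(R^+)^n$. Add such a lift to $r$. This keeps the congruence modulo $(R^+)^n$, and the new difference has $\delta^0=0$. By the same theorem, $\delta\equiv d\epsilon$ for some $\epsilon\in\CC^{\even}\otimes(R^+)^n$. Then
\[
\exp[\epsilon,-]\,\mu'\equiv\mu'-d\epsilon\equiv\rmu\pmod{(R^+)^{n+1}}.
\]
Repeat this step. The $n$th corrections to $r$ and to the gauge transformation have coefficients in $(R^+)^n$, so both converge.
\end{proof}

\section{The sphere}

The next theorem contradicts the formality statement \cite[Corollary 3.26]{BK}. For instance, it applies to a triangle of arcs on the sphere, which has no loops or two-cycles.

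\begin{theorem}\label{sphere}
If $g=0$, then the Hochschild dgla is not formal.
\end{theorem}

\begin{proof}
We fill in all punctures but one and show that a nonzero multiple of the unit becomes exact. Euler's formula gives $|M|\ge3$. Choose an arc $a$ with distinct ends $m_0,m_1$, and put
\[
M'=M\setminus\{m_0\},\qquad R=\C[q_m\mid m\in M']/(q_m^2\mid m\in M'),\qquad r=\sum_{m\in M'}q_m\ell_m .
\]
For $J\subset M'$ write $q_J=\prod_{m\in J}q_m$.

\textit{Step 1. There is an even $\nu=\sum_Jq_J\nu_J\in\NC\otimes R$ with $\nu_\emptyset^1=\ell_{m_0}E_{m_0}$ and}
\begin{equation}\label{torsion}
[\rmu,\nu]=\zeta\,q_{M'}\cdot1\qquad\text{for some }\zeta\in\C.
\end{equation}
Grade coefficients by minus the class of their loop in $H_1(S\setminus M;\Z)=\Z^M/(1,\dots,1)$, so that $\ell_m$ has class $[m]$. The coefficient of $q_J$ in $\rmu$ has class $\sum_{m\in J}[m]$. By Theorem~\ref{cohomology} there is a cocycle $\nu_\emptyset$ with the required first component, and we may take it of class $[m_0]$.

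We choose the other $\nu_J$ by induction on $|J|$. The obstruction to cancelling the coefficient of $q_J$ in $[\rmu,\nu]$ is an odd cocycle of class $[m_0]+\sum_{m\in J}[m]$. The basis elements of $Z$ have classes $j[m]$ with $j\ge0$. For $J\ne\emptyset$ these agree only if $J=M'$ and $j=0$. So each obstruction has a primitive of its own class, except the last one, which has one up to a multiple of $1$.

\textit{Step 2. The number $\zeta$ is not zero.}
We have $1_aA1_a=\C[x,y]/(xy)$, where $x$ and $y$ are the full turns around $m_0$ and $m_1$. This algebra is even, so on it $\rmu$ has only even arities and $\nu$ only odd ones.

An orbigon whose boundary lies over $a$ has constant degree over $S\setminus a$. Looking at a third marked point, we see that its weight in $R$ vanishes unless this degree is one. It is then the sphere slit along $a$, with corners $x,y$ and weight $t=q_{M'\setminus\{m_1\}}$. Hence
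\[
\rmu^2(x^{i+1},y)=t\,x^i,\qquad\rmu^2(y^i,y)=y^{i+1}\qquad(i\ge0).
\]
Suppose that $\zeta=0$. In arity zero, \eqref{torsion} gives $q_{m_1}\nu^1(y)=0$, so $\nu^1(y)$ is divisible by $q_{m_1}$. Now work modulo $q_{m_1}$. The curvature at $a$ vanishes, and evaluating \eqref{torsion} on $(x,y)$ gives
\[
\rmu^2(\nu^1(x),y)=\nu^1(t1_a)=0.
\]
But $\nu^1(x)\equiv x^2$ modulo $R^+$, so the coefficient of $x$ on the left is $t$ times a unit. This is a contradiction.

\textit{Step 3. Formality would force $\zeta=0$.}
Let $\Phi:\NC\to\HH$ be an $L_\infty$-quasi-isomorphism. We may assume that it induces the identity on cohomology. Twisting $\Phi$ by the Maurer--Cartan element $\rmu-\mu$ (see \cite{Yekutieli}) gives an element $\xi\in\HH^{\odd}\otimes R^+$ and an $R$-linear map $\Psi$, equal to the linear part of $\Phi$ modulo $R^+$, such that
\[
\Psi([\rmu,\nu])=[\xi,\Psi(\nu)].
\]
Since $q_{M'}R^+=0$, the left hand side is $\zeta q_{M'}\cdot1$. The right hand side has no term in $1$, because the action of $\fg$ on $Z$ never produces a constant term. So $\zeta=0$.
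\end{proof}

\begin{remark}
The formality argument in \cite{BK} uses their Lemma 3.6, according to which $\sum_m\deg\ell_m$ is negative for a $\Z$-grading of $(A,\mu)$. The arrows of a face have total degree $N_f-2$, so this sum is in fact $4g-4+2|M|>0$. That grading therefore does not exclude higher brackets involving all the marked points, and the obstruction above is of this kind. The slit sphere is also an exception to their Lemma 2.19, which excludes orbigons with two corners under [NL2]. By Theorems~\ref{relations} and~\ref{classification}, their construction and classification of deformations hold on the sphere all the same.
\end{remark}

\end{document}
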